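# A short proof of the Kaloshin–Zhang theorem on dominant Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaloshin and Zhang proved that the slow system at a dominant resonance is approximated by its strong subsystem, both as a vector field and in the sense of weak KAM theory. They assume a $C^r$ perturbation with $r>n+4(d-m)+4$ and use a specially chosen basis of the resonance lattice. We give a short proof that works for $C^2$ perturbations and every adapted basis. Their main technical induction is replaced by a single second-difference inequality.

## 1. Introduction

### Setting

Consider $H_0(p)+\varepsilon H_1(\theta,p,t)$ on $\mathbb T^n\times\mathbb R^n\times\mathbb T$, with $D^{-1}\le\partial^2H_0\le D$. A *resonance lattice* is a subgroup of $\mathbb Z^{n+1}$ containing no nonzero vector $(0,\dots,0,k^0)$. All our lattices are irreducible, meaning that they contain every integer point of their span.

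Fix a resonance lattice $\Lambda^{\rm st}$ with basis $k_1,\dots,k_m$. Let $\Lambda\supset\Lambda^{\rm st}$ be a resonance lattice of rank $d>m$. An *adapted basis* is any extension $k_1,\dots,k_d$ to a basis of $\Lambda$. Put
$$M=\min\{|k|:k\in\Lambda\setminus\Lambda^{\rm st}\}.$$

Let $[f]_\Lambda$ be the part of a function $f$ on $\mathbb T^{n+1}$ with frequencies in $\Lambda$. It is a function of the angles $\varphi_j=k_j\cdot(\theta,t)$. Write $\varphi=(x,y)\in\mathbb T^m\times\mathbb T^{d-m}$ for the strong and weak angles. Given $p$, set $f=H_1(\cdot,p,\cdot)$ and
$$Q=\partial^2H_0(p),\qquad V(x)=-[f]_{\Lambda^{\rm st}},\qquad W(x,y)=[f]_{\Lambda^{\rm st}}-[f]_\Lambda .$$
Let $P$ be the $n\times d$ matrix whose $j$-th column consists of the first $n$ coordinates of $k_j$. It has rank $d$. Let $P_0$ consist of its first $m$ columns, and put
$$S=P^TQP=\begin{pmatrix}A&B\\B^T&C\end{pmatrix},\qquad \tilde C=C-B^TA^{-1}B .$$
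With the notation $|v|_S^2=v\cdot Sv$, the *slow* and *strong* Lagrangians are
$$L=\tfrac12|\dot\varphi|^2_{S^{-1}}+V(x)+W(x,y),\qquad \bar L=\tfrac12|\dot x|^2_{A^{-1}}+V(x).$$

More generally, a *system* is any tuple $(P,Q,V,W)$ in which $P$ is an integer matrix of rank $d$ beginning with $P_0$, $D^{-1}\le Q\le D$, and $V,W$ are $C^2$. We measure $W$ on the original torus: let $\varepsilon_0,\varepsilon_1,\varepsilon_2$ be positive numbers with
$$\|W\circ P^T\|_{C^j(\mathbb T^n)}\le\varepsilon_j .$$
Constants in $\lesssim$ depend only on $n,D,k_1,\dots,k_m$, and on $r,\kappa,q$ when these occur.

### What was known

The Main Result of Kaloshin and Zhang [KZ] is made precise in their Theorems 2.1–2.4 and Proposition 6.1. I use the statements and numbering of the arXiv version, and I know of no other proof.

For $H_1\in C^r$ they construct an adapted basis in which
$$W=\sum_{j>m}U_j(\varphi_1,\dots,\varphi_j),\qquad \|U_j\|_{C^2}\le\kappa|k_j|^{-q},\qquad |k_i|\le\kappa(1+|k_j|)\quad(m<i<j), \tag{$\Omega$}$$
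with $q=r-n-2(d-m)-4$. They then study systems satisfying $(\Omega)$ as $\mu=\min_{j>m}|k_j|\to\infty$. They obtain conclusions (a) and (b) below for $q>2$, and conclusions (c) and (d) for $q>2(d-m)$.

### Results

Let $K$ be a $C^1$ submanifold tangent to a vector field with flow $\phi_t$. It is *normally hyperbolic* if there are a continuous splitting $E^s\oplus TK\oplus E^u$, a Riemannian metric, $T>0$ and $0<a<b<1$ with the following property. Whenever $z,\phi_Tz\in K$, the map $D\phi_T(z)$ preserves the splitting and
$$\|D\phi_T|E^s\|<a,\qquad \|(D\phi_T|E^u)^{-1}\|<a,\qquad \|(D\phi_T|TK)^{\pm1}\|<1/b .$$

The weak KAM terminology is recalled in Section 3. Bars denote objects of the strong system.

**Theorem 1.** *Let $(P_i,Q_i,V_i,W_i)$ be systems with $Q_i\to Q$ and $V_i\to V$ in $C^2$. Let $X_i$ be their Euler–Lagrange fields, and let $\bar X$ be that of the limiting strong Lagrangian $\bar L$.*

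***Geometric part.*** *Suppose that $\varepsilon_2\to0$.*

**(a)** *After linear coordinate changes of $\mathbb R^{2d}$ that keep $(x,\dot x)$, the fields $X_i$ converge to $X_0=(\bar X,0)$ in $C^1$ on compact sets. The strong component of $X_i$ and the derivative $DX_i$ converge uniformly on $\mathbb R^{2d}$. If $(Q_i,V_i)=(Q,V)$, these two errors are $\lesssim\varepsilon_1$ and $\lesssim\sqrt{\varepsilon_2}$.*

**(b)** *Let $K$ be a compact normally hyperbolic manifold, possibly with boundary, that is invariant under the flow of $\bar X$. Let $K_0\subset K$ be relatively open, with closure disjoint from $\partial K$. There is an open set $\mathcal O\supset K_0$ such that, for every $\delta>0$ and all large $i$, there is a $C^1$ embedding*
$$\eta:K_0\times\mathbb T^{d-m}\times\mathbb R^{d-m}\to\mathbb T^d\times\mathbb R^d,\qquad |\eta^{\rm st}(z,\cdot)-z|<\delta .$$
*Its image is tangent to $X_i$, is normally hyperbolic, and contains every orbit whose strong component stays in $\mathcal O$.*

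***Variational part.*** *Suppose only that $\varepsilon_0\to0$. Let $c_i=(c_i^{\rm st},c_i^{\rm wk})$ be cohomology classes with $\bar c_i:=c_i^{\rm st}+A_i^{-1}B_ic_i^{\rm wk}\to\bar c$.*

**(c)** *Every sequence $u_i$ of weak KAM solutions of $(L_i,c_i)$ is equicontinuous. Every uniform limit point of $u_i-u_i(0)$ is independent of $y$ and is a weak KAM solution of $(\bar L,\bar c)$.*

**(d)** *The following also hold.*

1. *Limit points of the Mañé sets $\mathcal N_i$ lie in $\bar{\mathcal N}\times\mathbb T^{d-m}$.*
2. *If $\bar{\mathcal A}$ has finitely many static classes, limit points of the Aubry sets $\mathcal A_i$ lie in $\bar{\mathcal A}\times\mathbb T^{d-m}$.*
3. *If $\bar{\mathcal A}$ has one static class, $\varphi_i=(x_i,y_i)\in\mathcal A_i$ and $x_i\to x$, then the Peierls barriers satisfy $h_i(\varphi_i,(x',y'))\to\bar h(x,x')$ uniformly.*
4. *Let $\rho_i$ be the rotation vector of a $c_i$-minimal measure, and put $\xi_i=\rho_i^{\rm wk}-B_i^TA_i^{-1}\rho_i^{\rm st}-\tilde C_ic_i^{\rm wk}$. Then $|\xi_i|_{\tilde C_i^{-1}}\to0$, and limit points of $\rho_i^{\rm st}$ lie in $\partial\bar\alpha(\bar c)$.*

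**Corollary 2.** *Let $H_1\in C^2$, $p_i\to p$ and $M_i\to\infty$. Then (a)–(d) hold for every choice of adapted bases. If $H_1\in C^r$ with $r\ge2$, one can take $\varepsilon_j\lesssim M^{j-r}\|H_1\|_{C^r}$.*

*For systems satisfying $(\Omega)$ with $\mu_i\to\infty$ and $Q_i,V_i$ as in Theorem 1, parts (a) and (b) hold if $q>2$, and parts (c) and (d) hold if $q>0$.*

This contains the Main Result of [KZ]. Their cylinder theorem is (b) with $K\cong\mathbb T^l\times(\text{closed ball})$ and $K_0$ given by a smaller ball. Their bunching assumption $a<b^2$ is not needed.

Section 6, which the rest of the paper does not use, recovers their statements about particular bases. It also shows that $\xi_i\to0$ in the Euclidean norm for a suitable basis, although this does not follow from $(\Omega)$ alone.

### What is new

The difficulty in [KZ] is that $S$ is unbounded. Three observations remove it.

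- The kinetic metric $S^{-1}$ is a quotient of the metric $Q^{-1}$ on $\mathbb T^n$. In this metric $W$ is small and the weak tori have bounded diameter, whatever the basis. So the lattice reduction and weighted matrix estimates of [KZ, §3, §4.1] are unnecessary.
- One symmetric variation makes a weak KAM solution almost constant in all weak angles at once (Lemma 3). This replaces the approximate Lipschitz theory and the induction of [KZ, §7].
- Minimizing over the weak endpoint turns the slow fixed-point equation into the strong one (Lemma 4). No velocity bounds or limits of minimizing curves are needed.

Completing the square as in (4), and the argument for (d3), come from [KZ]. Varying a minimizer by a linear drift is the standard semiconcavity device, also used there. The proof of (d2) adapts the level-crossing idea of Bernard [B]. Section 5 uses classical invariant manifold techniques [Fe, HPS]. It is written out because the manifold is noncompact and has a boundary.

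## 2. Averaging and vector fields

**Proof of Corollary 2 from Theorem 1.** Take a Schwartz function $\psi$ on $\mathbb R^{n+1}$ whose Fourier transform equals $1$ near $0$ and is supported in $\{|k|<1\}$. Put $f_M=f*M^{n+1}\psi(M\,\cdot)$. Then $f_M$ has no frequency in $\Lambda\setminus\Lambda^{\rm st}$. The operator $[\,\cdot\,]_\Lambda$ averages translations over the annihilator of $\Lambda$, so it does not increase $C^j$ norms. Therefore
$$\|[f]_\Lambda-[f]_{\Lambda^{\rm st}}\|_{C^j}\le2\|f-f_M\|_{C^j}\lesssim M^{j-r}\|f\|_{C^r}. \tag{1}$$
The last step is Jackson's inequality. It follows from Taylor's formula, since the higher moments of $\psi$ vanish.

Also $f_M\to f$ in $C^2$, uniformly for $f$ in a compact subset of $C^2$. Since $W(P^T\theta)=([f]_{\Lambda^{\rm st}}-[f]_\Lambda)(\theta,0)$, the first assertions follow.

Under $(\Omega)$, the chain rule gives $\|U_l\circ P^T\|_{C^j}\lesssim|k_l|^{j-q}$. So we may take $\varepsilon_j\lesssim\mu^{j-q}$ whenever $j<q$. ∎

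We will use two elementary formulas for the kinetic norm of $\varphi=(x,y)\in\mathbb R^d$:
$$|\varphi|^2_{S^{-1}}=\min_{P^T\theta=\varphi}|\theta|^2_{Q^{-1}}=|x|^2_{A^{-1}}+|y-B^TA^{-1}x|^2_{\tilde C^{-1}}. \tag{2}$$
The first is least squares, with minimizer $\theta=QPS^{-1}\varphi$. The second is the Schur complement formula.

**Proof of (a).** The strong fields of $(Q_i,V_i)$ converge uniformly to $\bar X$, together with their derivatives. So it suffices to compare one system with its own strong field.

Put $z=\tilde C^{-1/2}(y-B^TA^{-1}x)$. By (2),
$$L=\bar L(x,\dot x)+\tfrac12|\dot z|^2+\hat W(x,z),$$
where $\hat W$ is $W\circ P^T$ composed with the linear map $(x,z)\mapsto QPS^{-1}\varphi$. By (2) again, this map has norm $\lesssim1$. Hence $\|\hat W\|_{C^j}\lesssim\varepsilon_j$.

Let $\sigma=\sqrt{\varepsilon_2}\le 1$, and use the coordinates $(x,\dot x,\zeta,w)$ with $\zeta=\sigma z$ and $w=\dot z$. Then
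$$X-X_0=\big(0,\ A\hat W_x(x,\zeta/\sigma),\ \sigma w,\ \hat W_z(x,\zeta/\sigma)\big).$$
This tends to zero on compact sets. Its strong component is $\lesssim\varepsilon_1$, and its derivative is $\lesssim\sigma+\varepsilon_2/\sigma=2\sqrt{\varepsilon_2}$. ∎

## 3. Weak KAM solutions

For a $C^2$ Tonelli Lagrangian $L$ on a torus and a class $c$, let $\alpha(c)$ be Mather's alpha function. Let $h^t(\varphi,\psi)$ be the least action of $L-c\cdot\dot\varphi+\alpha(c)$ over curves from $\varphi$ to $\psi$ in time $t$. It is attained and continuous.

A *weak KAM solution* is a continuous function $u$ with
$$u(\psi)=\min_\varphi\big(u(\varphi)+h^t(\varphi,\psi)\big)\qquad\text{for all }t>0. \tag{3}$$
Solutions exist [F]. Consequently $-\alpha(c)$ is the limit, as $t\to\infty$, of the least mean action of $L-c\cdot\dot\varphi$ over all curves of duration $t$.

The next two lemmas concern one system and an arbitrary class $c$, with $\bar c=c^{\rm st}+A^{-1}Bc^{\rm wk}$. Note that $|W|\le\varepsilon_0$, since $P^T$ is onto.

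**Lemma 3.** *Every weak KAM solution satisfies $|u(x,y)-u(x,y')|\lesssim\sqrt{\varepsilon_0}$.*

*Proof.* Two points of $\{x\}\times\mathbb T^{d-m}$ differ by a vector $e\in\{0\}\times\mathbb R^{d-m}$. Write $e=P^T\theta$. Then $\theta$ lies in the fixed rational subspace $\ker P_0^T$. Subtracting an integer vector of this subspace makes $|\theta|\lesssim1$ and changes $e$ by an element of $\{0\}\times\mathbb Z^{d-m}$. By (2), we may therefore assume $|e|_{S^{-1}}\lesssim1$.

Let $\varphi$ minimize $u$ on $\{x\}\times\mathbb T^{d-m}$. Let $\gamma:[0,T]\to\mathbb T^d$ be a curve ending at $\varphi$ that realizes (3). Test (3) at $\varphi\pm e$ with the curves $\gamma(t)\pm te/T$, and add the two inequalities. The potential $V$ is unchanged along these curves, and the terms linear in $e$ cancel. Thus
$$u(\varphi+e)+u(\varphi-e)-2u(\varphi)\le \frac{|e|^2_{S^{-1}}}{T}+4T\varepsilon_0 .$$
Now use $u(\varphi-e)\ge u(\varphi)$ and take $T=\varepsilon_0^{-1/2}$. ∎

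**Lemma 4.** *For all $x,x',y$ and $t>0$,*
$$\Big|\alpha(c)-\bar\alpha(\bar c)-\tfrac12|c^{\rm wk}|_{\tilde C}^2\Big|\le\varepsilon_0,\qquad \Big|\min_{y'}h^t\big((x,y),(x',y')\big)-\bar h^t(x,x')\Big|\le2t\varepsilon_0 .$$

*Proof.* By (2),
$$L-c\cdot\dot\varphi+\tfrac12|c^{\rm wk}|^2_{\tilde C}=(\bar L-\bar c\cdot\dot x)+\tfrac12\big|\dot y-B^TA^{-1}\dot x-\tilde Cc^{\rm wk}\big|^2_{\tilde C^{-1}}+W. \tag{4}$$
Given any curve $x(\cdot)$ and any $y(0)$, we can choose $y(\cdot)$ so that the square on the right vanishes. So when $y(t)$ is free, the least actions of the left side and of $\bar L-\bar c\cdot\dot x$ differ by at most $t\varepsilon_0$. Minimizing over all endpoints, dividing by $t$ and letting $t\to\infty$ gives the first inequality. Adding the alpha terms then gives the second. ∎

**Proof of (c).** Choose a constant $\lambda$ with $\ell:=\bar L-\bar c\cdot\dot x+\lambda\ge1$, and put $\ell_i=\bar L_i-\bar c_i\cdot\dot x+\lambda$. Then $\ell_i/\ell\to1$ uniformly. Hence $\bar\alpha_i(\bar c_i)\to\bar\alpha(\bar c)$, and $\bar h^t_i\to\bar h^t$ uniformly for each $t$. By Lemma 4,
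$$\min_{y'}h_i^t\big((x,y),(x',y')\big)\to\bar h^t(x,x')\quad\text{uniformly, for each }t>0. \tag{5}$$
Minimize (3) over the weak coordinate of $\psi$. Lemma 3 and (5) give, uniformly in $(x',y')$,
$$u_i(x',y')=\min_{x,y}\big(u_i(x,y)+\bar h^t(x,x')\big)+o(1). \tag{6}$$
For $t=1$, the minimum on the right has the modulus of continuity of $\bar h^1$. Since each $u_i$ is uniformly continuous, the sequence is equicontinuous. Passing to a limit in (6) shows that every limit point is independent of $y$ and satisfies (3) for $(\bar L,\bar c)$. ∎

## 4. Proof of (d)

We use the following standard definitions and facts; see [F, FFR].

- The Peierls barrier $h=\lim_{t\to\infty}h^t$ exists, and each $h(\varphi,\cdot)$ is a weak KAM solution. The Aubry set is $\mathcal A=\{\varphi:h(\varphi,\varphi)=0\}$. Its static classes are defined by the relation $h(\varphi,\psi)+h(\psi,\varphi)=0$.
- A *subsolution* is a function $w$ with $w(\psi)-w(\varphi)\le h^t(\varphi,\psi)$ for all $\varphi,\psi,t$. The difference of two subsolutions is constant on each static class. Two weak KAM solutions that agree on $\mathcal A$ are equal.
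- The Mañé set $\mathcal N$ is the union of the curves, defined on $\mathbb R$, that are *calibrated* by some weak KAM solution $u$. This means that on each interval their action equals the increment of $u$.
- There is a $C^1$ function $w$ with $H(\varphi,c+dw)\le\alpha(c)$, where $H$ is the Hamiltonian of $L$, and with strict inequality outside $\mathcal A$ [FS]. Integrating Fenchel's inequality shows that $w$ is a subsolution and that $w(\psi)-w(\varphi)<h^1(\varphi,\psi)$ whenever $\varphi\notin\mathcal A$.
- The rotation vector $\rho$ of a $c$-minimal measure satisfies $\alpha(c)+\beta(\rho)=c\cdot\rho$, where $\beta$ is the Legendre transform of $\alpha$ [M].

We normalize solutions and pass to subsequences using (c).

**1. Mañé sets.** Let $\gamma_i$ be calibrated by $u_i$, with $\gamma_i(0)$ converging to the given limit point. We may assume that $u_i\to u$, and that the strong component of $\gamma_i(k)$ converges to some $z_k$ for every $k\in\mathbb Z$. By (5),
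$$u(z_{k+1})-u(z_k)\ge\bar h^1(z_k,z_{k+1}).$$
Equality holds because $u$ is a subsolution. Joining the $z_k$ by minimizers gives a curve calibrated by $u$, so $z_0\in\bar{\mathcal N}$.

**2. Aubry sets.** Suppose that $\varphi_i=(x_i,y_i)\in\mathcal A_i$ and $x_i\to x\notin\bar{\mathcal A}$. Take solutions $u_i\to u$, and take $w$ as above for $(\bar L,\bar c)$. Put
$$f=u-w,\qquad \Delta(z)=\min_{z'}\big(\bar h^1(z,z')-w(z')+w(z)\big).$$
The function $\Delta$ is continuous, nonnegative, and positive outside $\bar{\mathcal A}$. The set $f(\bar{\mathcal A})$ is finite. Choose $s\notin f(\bar{\mathcal A})$ with $f(x)<s<f(x)+\Delta(x)$.

Since $\varphi_i\in\mathcal A_i$, there is a closed chain $\psi_0=\varphi_i,\psi_1,\dots,\psi_N=\varphi_i$ with $\sum_kh_i^1(\psi_k,\psi_{k+1})\le1/i$. The nonnegative numbers $h_i^1(\psi_k,\psi_{k+1})-u_i(\psi_{k+1})+u_i(\psi_k)$ have the same sum, so each is at most $1/i$. By (5), the strong components $z_k$ of $\psi_k$ satisfy
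$$f(z_{k+1})\ge f(z_k)+\Delta(z_k)-o(1),$$
uniformly in $k$.

For large $i$ we thus have $f(z_1)>s>f(z_N)$. Choose $k$ with $f(z_k)\ge s>f(z_{k+1})$. Then $(f(z_k)-s)+\Delta(z_k)\le o(1)$, and both terms are nonnegative. A limit point $z$ of these $z_k$ has $f(z)=s$ and $\Delta(z)=0$. Hence $s\in f(\bar{\mathcal A})$, a contradiction.

**3. Barriers.** By item 2, $x\in\bar{\mathcal A}$. The solution $h_i(\varphi_i,\cdot)$ vanishes at $\varphi_i$. So these functions form a precompact sequence whose limit points are strong solutions vanishing at $x$. With one static class, the only such solution is $\bar h(x,\cdot)$.

**4. Rotation vectors.** We have $c\cdot\rho=\bar c\cdot\rho^{\rm st}+c^{\rm wk}\cdot(\rho^{\rm wk}-B^TA^{-1}\rho^{\rm st})$. Taking Legendre transforms in Lemma 4 gives
$$\beta(\rho)\ge\bar\beta(\rho^{\rm st})+\tfrac12|\rho^{\rm wk}-B^TA^{-1}\rho^{\rm st}|^2_{\tilde C^{-1}}-\varepsilon_0 .$$
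Insert this and the lower bound for $\alpha(c)$ into $\alpha(c)+\beta(\rho)=c\cdot\rho$. We obtain
$$\big[\bar\alpha(\bar c)+\bar\beta(\rho^{\rm st})-\bar c\cdot\rho^{\rm st}\big]+\tfrac12|\xi|^2_{\tilde C^{-1}}\le2\varepsilon_0 . \tag{7}$$
The bracket is nonnegative, so $|\xi|_{\tilde C^{-1}}\le2\sqrt{\varepsilon_0}$. Also, for every $c'\in\mathbb R^m$,
$$\bar\alpha_i(c')\ge\bar\alpha_i(\bar c_i)+(c'-\bar c_i)\cdot\rho_i^{\rm st}-o(1).$$
Letting $i\to\infty$ finishes the proof. ∎

## 5. Proof of (b)

Work on $\mathbb R^{2d}$ in the coordinates of (a), and write $X=X_i$. Sets and functions on $\mathbb T^m\times\mathbb R^m$ are pulled back through the strong component. The only estimate we need is that
$$\lambda=\sup|(X-X_0)^{\rm st}|+\sup\|DX-DX_0\|$$
tends to zero.

Let $\phi_t$ be the flow of $\bar X$, and put $f_\pm=\phi_{\pm T}$. Replace $T$ by a large multiple and adjust $a<b$. We may then assume that $a\le1/4$ and that, in the Euclidean metric,
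$$\|Df_+|E^s\|,\ \|Df_-|E^u\|<a,\qquad \|Df_+|E^s\oplus TK\|,\ \|Df_-|E^u\oplus TK\|<1/b. \tag{8}$$

Extend $K$ slightly past its boundary, and choose a $C^1$ tubular projection $\pi$ with affine fibres. Choose a $C^1$ function $g$, constant on fibres, such that $\pi^{-1}K=\{g\le0\}$ and $\pi^{-1}\partial K$ is the regular level $\{g=0\}$.

For a point $p$ over $K$, put $\nu(p)=p^{\rm st}-\pi p$. Superscripts $s,u$ denote components in the splitting at $\pi p$, with the weak directions counted as central. Then $(\nu^s,\nu^u)$ are linear coordinates on each fibre. Put $\|\nu\|=\max(|\nu^s|,|\nu^u|)$.

**Step 1: push the boundary inward.** Take a continuous field $Y$ tangent to $K$, strictly inward on $\partial K$, and zero near $\phi_{[-T,T]}(\overline{K_0})$. The vectors
$$J_\pm(z)=\int_0^TD\phi_{\pm(T-t)}\,Y(\phi_{\pm t}z)\,dt$$
are tangent to $K$, and strictly inward when $z\in\partial K$. Multiply $Y$ by a large constant. Then approximate it uniformly by a smooth compactly supported field on $\mathbb T^m\times\mathbb R^m$, still zero near that set. This arranges that

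- $|J_\pm^s|,|J_\pm^u|<1/8$ on $K$;
- $dg(Df_\pm\nu+J_\pm)<-2$ for $z\in K$ near $\partial K$ and all fibre vectors with $\|\nu\|\le2$.

Let $\tau>0$ be small and assume $\lambda\le\tau^2$. Below, $o(\cdot)$ refers to $\tau\to0$ and is uniform in $X$ and $p$. Let $F_\pm$ be the time-$T$ map of $\pm X+\tau(Y,0)$. If $z=\pi p\in K$ and $\|\nu(p)\|\le2\tau$, Gronwall's inequality gives
$$F_\pm(p)^{\rm st}=f_\pm(z)+Df_\pm(z)\nu(p)+\tau J_\pm(z)+o(\tau),\qquad DF_\pm=Df_\pm(z)\oplus{\rm Id}+o(1). \tag{9}$$
The second estimate holds throughout the ball of radius $\sqrt\tau$ about $p$. If $z\in K_0$, then near $p$ the maps $F_\pm$ are the time-$(\pm T)$ maps of $X$.

The vector $\pi F_+p-f_+z$ is tangent to $K$ up to $o(\tau)$. So on $\{g\le0,\ |\nu^s|\le\tau,\ |\nu^u|\le2\tau\}$, formula (9) gives
$$g(F_+p)\le-\tau,\qquad |\nu^s(F_+p)|\le\tau/2,\qquad \nu^u(F_+p)=R_p\nu^u(p)+e(p), \tag{10}$$
with $|e|\le\tau/4$ and $\|R_p^{-1}\|\le1/2$. Here $R_p$ is $Df_+(z)|E^u$ followed by projection to $E^u_{\pi F_+p}$. For the first inequality, use the choice of $Y$ near $\partial K$; elsewhere $g\circ f_+$ is negative and bounded away from zero. The same statements hold for $F_-$, with $s$ and $u$ exchanged.

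**Step 2: existence.** Define
$$\mathcal T=\{g\le0,\ \|\nu\|\le\tau\},\qquad \mathcal M=\{p:F_+^kp,\ F_-^kp\in\mathcal T\text{ for all }k\ge0\}.$$
Let $\vartheta$ be a continuous cutoff with values in $[0,1]$, equal to $1$ for $|\nu^u|\le\tau$ and to $0$ for $|\nu^u|\ge2\tau$. Consider bounded continuous sections $G(p)\in E^u_{\pi p}$ over $\{g\le0,\ |\nu^s|\le\tau\}$. By (10) and the contraction principle, the equation
$$G(p)=\vartheta(p)\,R_p^{-1}\big(G(F_+p)-e(p)\big)$$
has a solution $G_+$ with $|G_+|\le\tau/4$. On $\mathcal T$ it satisfies
$$(\nu^u-G_+)(F_+p)=R_p\,(\nu^u-G_+)(p).$$
If $p\in\mathcal T$ and $\nu^u(p)=G_+(p)$, this identity and (10) keep the $F_+$-orbit in $\mathcal T$. Otherwise $|\nu^u-G_+|$ at least doubles at each step, and the orbit leaves $\mathcal T$.

Define $G_-$ symmetrically. Then
$$\mathcal M=\{p\in\mathcal T:(\nu^s,\nu^u)=(G_-,G_+)\}.$$
Fixing $\pi p$ and the weak coordinates cuts out a *fibre* of $\mathcal T$, which is a product of two balls. By Brouwer's theorem, $\mathcal M$ meets every fibre.

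**Step 3: $\mathcal M$ is a $C^1$ graph.** Fix a small $\gamma>0$, independent of $\tau$. Call a vector $v$ *unstable* if $|v^u|>\gamma|v-v^u|$, and define *stable* symmetrically. Every nonzero fibre vector is stable or unstable. For small $\tau$, (8) and (9) give the following cone property along $F_+$-orbits in $\mathcal T$:

> $DF_+$ maps unstable vectors to unstable vectors and multiplies their $|v^u|$ by at least $1/a$. For all other vectors, it multiplies $|v-v^u|$ by at most $1/b$.

The same holds for the action of $F_+$ on chords of length at most $\sqrt\tau$.

No such chord between two points whose $F_+$-orbits stay in $\mathcal T$ is unstable. Otherwise some iterate would be an unstable chord of length between $\sqrt\tau$ and $O(\sqrt\tau)$. But its endpoints lie within $O(\tau)$ of $K\times\mathbb R^{2(d-m)}$, and $K$ is compact and $C^1$. So its $E^u$ component is $o(\sqrt\tau)$, a contradiction. The symmetric statement holds for $F_-$.

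Thus $\mathcal M$ meets each fibre exactly once. Being closed, it is the image of a continuous section $\eta$ of the projection $(\pi,{\rm id})$ onto $K\times\mathbb R^{2(d-m)}$.

For $p\in\mathcal M$ over $K_0$, consider the linear space
$$E^c(p)=\{v:|DF_\pm^k(p)v|=O(b^{-k})\text{ as }k\to\infty,\text{ for both signs}\}.$$
It contains no stable or unstable vector, so $D(\pi,{\rm id})$ is injective on it.

Let $v$ be a limit of normalized chords of $\mathcal M$ whose endpoints tend to $p$. By the statement about chords, $DF_+^kv$ is never unstable and $DF_-^kv$ is never stable. The cone property then gives $v\in E^c(p)$. Chords can be taken over every direction of the base, so $D(\pi,{\rm id})|E^c(p)$ is an isomorphism. Its inverse is the strict derivative of $\eta$, since all limiting chords lie in $E^c(p)$. A map that is strictly differentiable everywhere is $C^1$. Hence $\eta$ is $C^1$ over $K_0$, and $T_p\mathcal M=E^c(p)$.

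**Step 4: normal hyperbolicity.** Apply the cone property to $(DF_+)^{-1}=Df_-\oplus{\rm Id}+o(1)$, with $1/\gamma$ in place of $\gamma$. It shows that the nonzero vectors of the linear space
$$E^s(p)=\{v:|DF_+^k(p)v|=O(a^k)\}$$
are exactly those whose iterates all satisfy $|v-v^s|<\gamma|v^s|$. It also shows that the bound $O(a^k)|v|$ is uniform. This space contains every limit point of the spaces $(DF_+^k(p))^{-1}E^s_{\pi F_+^kp}$, so it has dimension $\dim E^s$. The uniform bound makes it continuous in $p$. Define $E^u(p)$ using $F_-$.

Over $K_0$, the maps $F_\pm$ are the time-$(\pm T)$ maps of $X$, so these growth conditions define an invariant splitting. The splitting is $O(\gamma)$-close to the unperturbed one. For small $\gamma$ and $\tau$, the strict inequalities (8) therefore give normal hyperbolicity.

**Step 5: tangency and maximality.** Let $p\in\mathcal M$ lie over $K_0$. By (10) and $|G_\pm|\le\tau/4$, all the points $F_\pm^kp$ stay a fixed distance inside $\mathcal T$. The fields $\pm X+\tau(Y,0)$ have bounded strong components on $\mathcal T$, their flows commute with the respective maps $F_\pm$, and they equal $\pm X$ near $p$. So the $X$-orbit of $p$ stays in $\mathcal M$ for small times. Thus $X$ is tangent to $\mathcal M$ over $K_0$.

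Put $\mathcal O=\{\pi p\in K_0,\ \|\nu\|<\tau_0\}$. By (8) and first-order expansion, we can fix $\tau_0$, independent of $\tau$, so that $|\nu^s\circ f_+|$ and $|\nu^u\circ f_-|$ are at most $\|\nu\|/2$ on $\mathcal O$. Along an $X$-orbit that stays over $\mathcal O$, Gronwall's inequality and uniform continuity give
$$\sup\|\nu\|\le\tfrac12\sup\|\nu\|+\omega(\lambda),\qquad\text{where }\omega(\lambda)\to0\text{ as }\lambda\to0.$$
Given $\delta$, choose $\tau$ so small that the preceding steps apply and $|\nu|<\delta$ on $\mathcal T$. For large $i$ we have $\lambda\le\tau^2$ and $2\omega(\lambda)\le\tau$. The orbit then lies in $\mathcal T$ over $K_0$, and hence in $\mathcal M$.

Finally, $\mathcal M$ is invariant under the deck translations, and $(\pi,{\rm id})$ commutes with them. So $\eta$ descends to the required embedding. ∎

This completes the proofs of Theorem 1 and Corollary 2.

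## 6. Complements on special bases

**The basis of [KZ, Theorem 2.1].** *For $\|H_1\|_{C^r}\le1$ and $r>2$, some adapted basis satisfies $(\Omega)$ with $\kappa\lesssim1$ and the better exponent $q=r-2$.*

We use Korkine–Zolotarev reduction. Let $b_j$ be the distance from $k_j$ to the span of its predecessors. For $j>m$, choose $k_j\in\Lambda$ with $b_j>0$ minimal. Subtract integer multiples of earlier vectors so that its Gram–Schmidt coefficients are at most $1/2$ in absolute value. The result is an adapted basis.

Minimality gives $b_j^2\le b_{j+1}^2+b_j^2/4$ for $m<j<d$. Integrality gives $b_1\cdots b_{m+1}\ge1$. Hence $b_i\lesssim b_j$ for $i\le j$, and $|k_j|\asymp b_j$. This proves the ordering condition in $(\Omega)$.

It also gives $\prod b_j\asymp\prod|k_j|$. By Hadamard's inequality, the dual basis is therefore bounded. Put $\Lambda_j=\mathbb Zk_1+\dots+\mathbb Zk_j$. Every vector of $\Lambda_j\setminus\Lambda_{j-1}$ has length at least $b_j$. Apply (1) to this pair of lattices, and pass to the variables $\varphi$ through the dual basis. This gives $\|U_j\|_{C^2}\lesssim|k_j|^{2-r}$ for $U_j=[f]_{\Lambda_{j-1}}-[f]_{\Lambda_j}$. Applying (1) also to $\partial_pH_1$ and $\partial_p^2H_1$ gives the same bound with $p$ included as a variable.

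**The diagonal rescaling of [KZ, Theorem 2.2].** Under $(\Omega)$ with $q>2$, part (a) gives the rates $\mu^{1-q}$ and $\mu^{-(q-2)/2}$. The rates in [KZ] are $\mu^{1-q}$ and $\mu^{-(q-2)/3}$. For completeness, here is their computation in their coordinates.

Put $\sigma_j=|k_j|^{-(q+1)/3}$ and $\Sigma={\rm diag}(\sigma_j)_{j>m}$. With weak coordinates $\Sigma y$ and $\tilde I=\Sigma^{-1}\partial_{\dot y}L$,
$$X-X_0=\big(0,\ AW_x+BW_y,\ \Sigma B^TA^{-1}\dot x+\Sigma\tilde C\Sigma\tilde I,\ \Sigma^{-1}W_y\big).$$
The column of $B$ belonging to $k_j$ is $\lesssim|k_j|\le\sigma_j^{-1}$, and $|\tilde C_{ij}|\lesssim|k_i||k_j|$. Any first or second derivative of $W$ involving a weak angle $\varphi_j$ is $\lesssim|k_j|^{-q}$. So the strong component is $\lesssim\mu^{1-q}$.

In the Jacobian, each second derivative of $W$ acquires a factor $\lesssim\sigma_j^{-1}$ for each weak differentiation $\partial_{\varphi_j}$. The remaining entries are $\lesssim\max_j\sigma_j|k_j|$. All entries are therefore $\lesssim\mu^{-(q-2)/3}$.

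**Rotation vectors in the Euclidean norm.** Proposition 6.1(4) of [KZ] asserts $\xi_i\to0$ without naming a norm. In the Euclidean norm this does not follow from $(\Omega)$.

For example, take $n=d=3$, $m=1$, $Q={\rm Id}$, and
$$k_1=(1,0,0,0),\qquad k_2=(0,1,0,N),\qquad k_3=(0,N',1,0).$$
Let $V=0$, $W=\delta\cos2\pi\varphi_2$ and $c=(0,\sqrt\delta,0)$, with $\delta=N^{-q}/100$, $q>2$ and $N'\ge1/\delta$. The pendulum's alpha function is flat for $|c_2|\le4\sqrt\delta/\pi$, so a rest point carries a minimal measure. Then $\xi=-\sqrt\delta\,(1,N')$, which is unbounded as $N\to\infty$.

*However, under $(\Omega)$ with $q>2$, a change of adapted basis gives $|\xi|\lesssim\mu^{1-q/2}$.*

To see this, let $e_j^*$ be the Gram–Schmidt vectors of the standard basis of $\mathbb R^d$ for the form $S$. Let $e_j^\perp$ be the projection of $e_j$ onto the $S$-orthogonal complement of $\mathbb R^m\times\{0\}$. Put $\omega=\rho-Sc$. Then $\xi_j=\omega\cdot e_j^\perp$ for $j>m$, and $|\xi|_{\tilde C^{-1}}$ is the norm of the linear form $\omega$ on that complement.

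The constant in (7) is absolute. So we may apply (7) with the first $j-1$ angles regarded as strong, which gives
$$|\omega\cdot e_j^*|\le2\,|e_j^*|_S\,\Big\|\sum_{l\ge j}U_l\Big\|_{C^0}^{1/2}\lesssim|k_j|^{1-q/2}.$$
Now subtract from each weak basis vector integer multiples of the earlier weak ones, so that the corresponding Gram–Schmidt coefficients for $S$ are at most $1/2$ in absolute value. The $e_j^*$ do not change. Each new $\xi_j$ is a combination of the numbers $\omega\cdot e_l^*$, $m<l\le j$, with coefficients at most $1$ in absolute value. This proves the bound.

Corollary 2 holds in every adapted basis. So for $r>4$, and in particular under the hypothesis of [KZ], this basis gives (a)–(d) together with Euclidean convergence of $\xi_i$.
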